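\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Loss-free shell-type Strichartz estimates]
{Loss-Free Shell-Type Bilinear Strichartz Estimates on All Flat Tori}
\author{Claude}
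\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, the best constant in the bilinear
Strichartz estimate for data with Fourier support in shells of bounded
thickness and radii $N_1\ge N_2$. On every flat torus of dimension $d\ge5$ it is
$(N_2^{d-4}+N_2^{d-2}/N_1)^{1/2}$. J.~Wang conjectured this bound on the square
torus, with a loss of $N_2^\eps$, and proved it there for $d\ge6$. We settle the
remaining dimension, remove the loss, and drop all arithmetic assumptions on the
torus. The circle method is replaced by refined decoupling for theta sums, a
count of points in a symplectic lattice, and a sampling argument on sparse sets.
Bounds for products of eigenfunctions and for mixed additive energy follow.
\end{abstract}
\maketitle

\section{Introduction}

Strichartz estimates on tori began with Bourgain \cite{B}, whose method relied on
the arithmetic of the square torus. The decoupling theorem of Bourgain and
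Demeter \cite{BD} gave the full range of linear estimates without any use of
arithmetic, at the price of a factor $N^\eps$. Killip and Visan \cite{KV} removed
that factor above the critical exponent on rectangular tori. Bilinear estimates
for data in two dyadic annuli were obtained from decoupling by Fan, Staffilani,
Wang and Wilson \cite{FSWW}.

Stronger estimates hold when the annuli are replaced by shells of bounded
thickness. Kinoshita, Nakamura and Sanwal \cite{KNS} found the linear ones in
their work on the Zakharov system; Euclidean and waveguide versions appear in
\cite{DWWZ}. The bilinear problem was taken up by J.~Wang \cite{W}.

To describe his results, let $\Lambda\subset\R^d$ be a lattice of full rank and
$\Lambda^*$ its dual. Give $\T_\Lambda:=\R^d/\Lambda^*$ its probability measure.
Every flat torus has this form. For $N_1\ge N_2\ge1$ and a fixed $C_0\ge1$, let
$C(N_1,N_2)$ be the least constant such that
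\[
 \|e^{it\Delta}\phi_1\,e^{it\Delta}\phi_2\|_{L^2(\T_\Lambda\times[0,1])}
 \le C(N_1,N_2)\|\phi_1\|_{L^2}\|\phi_2\|_{L^2}
\]
whenever $\supp\widehat{\phi_j}\subset\{k\in\Lambda:||k|-N_j|\le C_0\}$.
From a sharp bilinear decoupling inequality, Wang deduced
\cite[Corollary 1.6]{W} that on rectangular tori with $d\ge4$,
\begin{equation}\label{old}
 C(N_1,N_2)\lesssim_\eps N_2^{\frac{2d-7}4+\eps}
 \Bigl(1+\frac{N_2^2}{N_1}\Bigr)^{1/4}.
\end{equation}
He predicted a smaller coefficient on the square torus.

\begin{conj}[{\cite[Conjecture 1.7]{W}}]\label{conj}
If $\Lambda=\Z^d$ and $d\ge5$, then
$C(N_1,N_2)\lesssim_\eps N_2^\eps(N_2^{d-4}+N_2^{d-2}/N_1)^{1/2}$.
\end{conj}

For $d\ge6$ he proved this by the circle method \cite[Theorem 1.9]{W}. As far as
we know, \eqref{old} has remained the best bound for $d=5$, and for irrational
tori in every dimension $d\ge5$. Our main result is the following.

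\begin{thm}\label{main}
Let $d\ge5$, let $\Lambda\subset\R^d$ be any lattice of full rank, and let
$N_1\ge N_2\ge1$. If
\[
 \supp\widehat{\phi_1}\subset\{|k|\ge N_1-C_0\},\qquad
 \supp\widehat{\phi_2}\subset\{||k|-N_2|\le C_0\},
\]
then
\begin{equation}\label{maineq}
 \|e^{it\Delta}\phi_1\,e^{it\Delta}\phi_2\|_{L^2(\T_\Lambda\times[0,1])}
 \lesssim_{\Lambda,C_0}
 \Bigl(N_2^{d-4}+\frac{N_2^{d-2}}{N_1}\Bigr)^{1/2}
 \|\phi_1\|_{L^2}\|\phi_2\|_{L^2}.
\end{equation}
In particular, Conjecture~\ref{conj} holds, and it holds with $\eps=0$.
\end{thm}

\begin{rem}
If $C_0$ is large enough in terms of $\Lambda$, Section~\ref{sec:sharp} gives a
matching lower bound. Thus
$C(N_1,N_2)\sim(N_2^{d-4}+N_2^{d-2}/N_1)^{1/2}$ on every flat torus with $d\ge5$.
For $N_1\ge N_2^2$ this saves $N_2^{1/4}$ over \eqref{old}, so the gap between
decoupling and Strichartz estimates found in \cite{W} is present on irrational
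tori too.
\end{rem}

\begin{rem}
Estimate \eqref{maineq} fails for $d=4$, by an example in \cite[Section 7]{W}.
We prove nothing new in that dimension.
\end{rem}

We keep Wang's localization in frequency and energy and his decomposition into
parallel slabs. From there the proof differs in three ways.

First, we reduce to $d=5$ and apply H\"older's inequality with unequal exponents.
The low-frequency factor obeys a scale-invariant estimate in $L^q$ for all
$q>10/3$. So the high-frequency factor need only be estimated in some $L^p$ with
$p<5$, and not in $L^4$.

Second, we construct major arcs without using fractions. As in the work of
Bentkus--G\"otze \cite{BG}, G\"otze \cite{G} and
Buterus--G\"otze--Hille--Margulis \cite{BGHM}, a theta sum is controlled by a
count of points in $\Lambda\times\Lambda^*$. We bound short time averages of this
count by the refined decoupling theorem of Guth, Iosevich, Ou and Wang
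\cite{GIOW}.

Third, we arrange that decoupling loses only a small power of the ratio between
the trivial $L^\infty$ bound and the level being studied. This removes
$N_2^\eps$. For the low-frequency factor the argument is in the spirit of Tao's
$\eps$-removal lemma \cite{T}; the loss-free periodic estimates of \cite{KV,P}
use rational approximation instead.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:frame} derives Theorem~\ref{main} from two linear estimates in
dimension five. Section~\ref{sec:theta} constructs the major arcs. The linear
estimates are proved in Sections~\ref{sec:high} and \ref{sec:low}.
Section~\ref{sec:sharp} contains the examples and Section~\ref{sec:app} the
applications. Appendix~\ref{sec:dec} puts the known decoupling theorems into the
form we use.

\medskip\noindent\textbf{Notation.}
\begin{itemize}
\item Implicit constants may depend on $\Lambda$, $C_0$, Lebesgue exponents and
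the small parameters $\eps,\delta>0$. We write $e(y):=e^{2\pi iy}$.
\item Given a unit vector $v$, we write $x=x'+x_vv$ with $x'\perp v$. A
\emph{unit $v$-slab} is a set $\{c\le x_v\le c+1\}$. No constant depends on $v$.
\item A \emph{sequence} is a finitely supported function $a$ on a translate of
$\Lambda$, and $\|a\|$ is its $\ell^2$ norm. Its \emph{diameter} is that of
$\supp a$. Its \emph{energy width} is the diameter of $\{|k|^2:k\in\supp a\}$.
\item We set $U_a(x,t):=\sum_ka(k)e(x\cdot k+t|k|^2/2)$. Then $|U_a|$ is a
function on $\T_\Lambda\times\R$, and $\|U_a\|_p$ is its $L^p$ norm on
$\T_\Lambda\times[0,1]$.
\end{itemize}

\section{Proof framework of Theorem \ref{main}}\label{sec:frame}

Translation in $(x,t)$ changes only the phases of the coefficients of $U_a$.
Hence estimates on $[0,1]$ hold on every unit time interval. Since
$e^{it\Delta}\phi=U_{\widehat\phi}(\cdot,-4\pi t)$, it suffices, by density, to
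estimate $\|U_aU_b\|_2$ for sequences $a,b$. We also use the Galilean identity
$|U_a(x,t)|=|U_{a(\cdot+\xi)}(x+t\xi,t)|$. It shows that translating $a$ and $b$
by the same vector preserves $\|U_a\|_p$ and $\|U_aU_b\|_2$.

The two linear estimates are as follows.

\begin{prop}\label{high}
Let $d=5$ and $N\ge1$. Suppose that $a$ is supported in a unit $v$-slab and has
diameter and energy width at most $N$. Then
$\|U_a\|_p\lesssim N^{\frac32-\frac5p}\|a\|$ for $p>29/6$.
\end{prop}

\begin{prop}\label{low}
Let $d=5$ and $N\ge1$. Suppose that $b$ is supported in
$\{l:|l_v|\le1,\ ||l'|-N|\le1\}$. Then
$\|U_b\|_q\lesssim N^{\frac32-\frac5q}\|b\|$ for $q>10/3$.
\end{prop}

Assuming these, we prove the theorem. Steps 1 and 4 follow \cite[Section 5]{W}.

\medskip\noindent\textbf{Step 1: Localization in frequency and energy.}
Suppose that $b$ has diameter and energy width $O(r)$, where $r\ge1$. Cut $a$
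into pieces $a_\iota$, using a grid of cubes of diameter $r$ for $k$ and
intervals of length $r$ for $|k|^2$. Take a Schwartz function $\eta(t)$ with
$|\eta|\ge1$ on $[0,1]$ and $\supp\widehat\eta\subset[-1,1]$. The space-time
spectra of the functions $\eta U_{a_\iota}U_b$ overlap boundedly, so
\[
 \|U_aU_b\|_2^2\lesssim
 \sum_\iota\|\eta U_{a_\iota}U_b\|_{L^2(\T_\Lambda\times\R)}^2 .
\]
Thus, in proving a bilinear estimate for such $b$, we may assume that $a$ has
diameter and energy width at most $r$.

\medskip\noindent\textbf{Step 2: Two parallel slabs in dimension five.}
Let $N\ge1$. Suppose that each of $a,b$ is supported in a unit $v$-slab, that
$\supp b\subset B(0,N)$, and that $b$ has energy width at most $N$. We claim that
\begin{equation}\label{slab}
 \|U_aU_b\|_2^2\lesssim N^{d-4}\|a\|^2\|b\|^2 .
\end{equation}
Let $d=5$. Choose a value $c$ of $l_v$ on $\supp b$, so that $|c|\le N$, and
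translate both sequences by $-cv$. The new energy width of $b$ is at most $3N$.
On its support $|l_v|\le1$ and $|l'|^2\in[A,A+4N]$, for some $0\le A\le N^2$.

Put $\rho:=(A+4N)^{1/2}\lesssim N$. Then $|l'|$ ranges over an interval of length
at most $4N/\rho$. So $b$ splits into $O(N/\rho)$ pieces $b_j$, each as in
Proposition~\ref{low} with a radius $r_j\in[1,\rho]$. Apply Step 1 with $r=r_j$,
then H\"older's inequality and the two propositions with $p=34/7$ and $q=17/5$.
Since $1/p+1/q=1/2$, we get
\[
 \|U_aU_{b_j}\|_2^2\lesssim r_j\|a\|^2\|b_j\|^2 .
\]
Cauchy--Schwarz in $j$ gives \eqref{slab}, because $(N/\rho)\rho=N$.

\medskip\noindent\textbf{Step 3: Higher dimensions.}
From a fixed basis of $\Lambda$ choose five vectors, one of which has inner
product $\gtrsim1$ in modulus with $v$. Let $\Lambda_5$ and $W$ be the lattice
and the subspace they span. Split $a=\sum a_\mu$ and $b=\sum b_\nu$ along cosets
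of $\Lambda_5$. Only $O(N^{d-5})$ of the $b_\nu$ are nonzero. For fixed $\nu$,
the products $U_{a_\mu}U_{b_\nu}$ have disjoint spatial spectra. Therefore
\[
 \|U_aU_b\|_2^2\lesssim N^{d-5}\sum_{\mu,\nu}\|U_{a_\mu}U_{b_\nu}\|_2^2 .
\]
On a coset the component of $k$ orthogonal to $W$ is constant. Projecting the
frequencies to $W$ thus preserves the energy widths and the norms on the right.
The projection $v_W$ of $v$ has length $\gtrsim1$, so each projected support is
covered by $O(1)$ unit slabs normal to $v_W$. Step 2 for $\Lambda_5$ now gives
\eqref{slab} for all $d\ge5$.

\medskip\noindent\textbf{Step 4: Summation over the slabs.}
Let $a=\widehat{\phi_1}$ and $b=\widehat{\phi_2}$. If $N_1\le2C_0$, then
$\|U_b\|_\infty\lesssim\|b\|$ and \eqref{maineq} is immediate. Otherwise choose
$N\sim N_2$ so that $\supp b\subset B(0,N)$ and $b$ has energy width at most $N$.
By Step 1 we may assume that $a$ has diameter and energy width at most $N$. Pick
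$k_0\in\supp a$ and set $v:=k_0/|k_0|$. On $\supp a$,
\[
 2|k_0|\,(k-k_0)_v=|k|^2-|k_0|^2-|k-k_0|^2=O(N^2).
\]
Cut $a$ and $b$ into pieces $a_i$ and $b_j$ along consecutive unit $v$-slabs.
Since $|k_0|\ge N_1/2$, only $O(1+N^2/N_1)$ of the $a_i$ are nonzero. For fixed
$i$, the spatial spectra of the $U_{a_i}U_{b_j}$ overlap boundedly. By
\eqref{slab},
\[
 \|U_aU_b\|_2^2\lesssim\Bigl(1+\frac{N^2}{N_1}\Bigr)
 \sum_{i,j}\|U_{a_i}U_{b_j}\|_2^2
 \lesssim\Bigl(N^{d-4}+\frac{N^{d-2}}{N_1}\Bigr)\|a\|^2\|b\|^2 .
\]
This is \eqref{maineq}. \qed

\medskip
Both propositions will be proved through level sets. If
\begin{equation}\label{level}
 \|U\|_\infty^2\lesssim N^3\qquad\text{and}\qquad
 \bigl|\{|U|^2>N^3/X\}\bigr|\lesssim N^{-5}X^\gamma
\end{equation}
for all large dyadic $X$, then summing over $X$ gives
$\|U\|_p\lesssim N^{3/2-5/p}$ for $p>2\gamma$.

We need two consequences of known decoupling theorems. They are derived in
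Appendix~\ref{sec:dec}.

\begin{lemma}\label{dec}
Let $d=5$.
\begin{enumerate}
\item[(i)] Let $W$ be a subspace of dimension $m\in\{3,4\}$ and let $R\ge1$. If
$a$ has diameter $O(R)$ and the projection of $\supp a$ to $W^\perp$ has diameter
$O(1)$, then $\|U_a\|_{2(m+2)/m}\lesssim R^\eps\|a\|$, uniformly in $W$.
\item[(ii)] If $b$ is as in Proposition~\ref{low}, then
$\|U_b\|_{10/3}\lesssim N^\eps\|b\|$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{refined}
Let $1\le R\le N$ and
$u(y,t)=\int_{\R^4}\widehat{u_0}(\xi)e(y\cdot\xi+t|\xi|^2/2)\,d\xi$, where
$u_0\in L^2(\R^4)$ has spectrum in $\{|\xi|\lesssim N\}$. Let $\cT$ be a
measurable subset of an interval of length $R^{-2}$. Suppose that
$\int_B|u(y,t)|^2dy\le\mathsf m$ for every $t\in\cT$ and every ball $B$ of radius
$1/R$. Then
\[
 \int_\cT\int_{\R^4}|u|^3\,dy\,dt\lesssim(N/R)^\eps\,\mathsf m^{1/2}\|u_0\|_2^2 .
\]
\end{lemma}

\section{Theta sums over a slab}\label{sec:theta}

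In Sections~\ref{sec:theta}--\ref{sec:low} we take $d=5$ and fix $v$.

\subsection{The counting function}
Let $\cL:=\Lambda\times\Lambda^*\subset\R^{10}$. For $s\in\R$ and $R,\rho>0$,
define
\begin{gather*}
 \mathcal K_s(R,\rho):=\{(n,m):|n'|\le R,\ |m'-sn'|\le\rho,\
 |n_v|\le1,\ |m_v|\le1\},\\
 A_s(R,\rho):=\#\bigl(\cL\cap\mathcal K_s(R,\rho)\bigr),\qquad
 g_R(s):=R^{-2}A_s(R,1/R)^{1/2}.
\end{gather*}
Counting first $n$ and then $m$ gives
\begin{equation}\label{trivial}
 A_s(R,\rho)\lesssim(1+R)^4(1+\rho)^4 .
\end{equation}
If $\mathcal K\subset\R^{10}$ is a symmetric convex body and $t\ge1$, then
\begin{equation}\label{doubling}
 \#\bigl(\cL\cap(z+t\mathcal K)\bigr)\lesssim t^{10}\#(\cL\cap\mathcal K)
 \qquad(z\in\R^{10}),
\end{equation}
as one sees by covering with translates of $\frac12\mathcal K$.

Part (c) of the next lemma is a slab version of the multiplicative inequality of
Bentkus and G\"otze \cite{BG}.

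\begin{lemma}\label{basic}
Let $R\ge1$ and $\tau:=|s-\tilde s|$.
\begin{enumerate}
\item[(a)] If $\tau\lesssim R^{-2}$, then $g_R(s)\sim g_R(\tilde s)$.
\item[(b)] If $\tilde R\ge R$, then $g_{\tilde R}(s)\lesssim g_R(s)\lesssim1$.
\item[(c)] If $\tau>0$, then
$g_R(s)g_R(\tilde s)\lesssim\bigl(\tau+(R^2\tau)^{-1}\bigr)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mathcal K:=\mathcal K_s(R,1/R)$ and
$\tilde{\mathcal K}:=\mathcal K_{\tilde s}(R,1/R)$. In (a), each of these bodies
lies in a bounded dilate of the other. In (b), $O((\tilde R/R)^4)$ translates of
$\mathcal K$ cover $\mathcal K_s(\tilde R,1/\tilde R)$. Both parts then follow
from \eqref{trivial} and \eqref{doubling}.

For (c), consider the map $(u,\tilde u)\mapsto u-\tilde u$ on
$(\cL\cap\mathcal K)\times(\cL\cap\tilde{\mathcal K})$. Its image lies in
$2\mathcal K_s(R,1/R+\tau R)$, so it has $O(R^4(1+\tau R)^4)$ points. Within one
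fiber, the first components differ by elements of
$2\mathcal K\cap2\tilde{\mathcal K}$, and on this set $|n'|\le4/(\tau R)$. So each
fiber has $O((1+1/(\tau R))^4)$ points. Hence
$R^8g_R(s)^2g_R(\tilde s)^2\lesssim R^4(\tau R+1/(\tau R))^4$.
\end{proof}

\subsection{Time averages}
Fix $\psi\in C_c^\infty(\R^5)$ with $0\le\psi\le1$, equal to $1$ on a ball about
$0$ whose radius is large in terms of $\Lambda$. For $N\ge1$ put
$w(n):=\psi(n'/N+n_vv)$ and
\[
 G(x,s):=\sum_{n\in\Lambda}w(n)e\bigl(x\cdot n+s|n|^2/2\bigr),\qquad
 \Theta(x,s):=\sum_{n\in\Lambda}w(n)e\bigl(x\cdot n+s|n'|^2/2\bigr).
\]
The sum $G$ will be our kernel. The sum $\Theta$ solves the Schr\"odinger
equation on translates of $v^\perp\cong\R^4$, and will serve as a test function.

\begin{lemma}\label{theta}
We have $|G(x,s)|\lesssim N^4g_N(s)$ for $|s|\le2$. For all $x,s$ and
$1\le R\le N$,
\begin{gather}
 \int_{y\in v^\perp,\ |y|\le1/R}|\Theta(x+y,s)|^2\,dy
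 \lesssim R^{-4}N^4A_s(R,1/N),\label{localmass}\\
 \int_{\T_\Lambda}|\Theta(x,s)|^3\,dx\gtrsim N^8g_N(s).\label{cubic}
\end{gather}
\end{lemma}

\begin{proof}
The Fourier coefficient $c_n$ of $|\Theta(\cdot,s)|^2$ vanishes unless
$|n'|\lesssim N$ and $|n_v|\lesssim1$. By Poisson summation,
\begin{equation}\label{coef}
 |c_n|=\Bigl|\sum_{k\in\Lambda}w(k+n)w(k)e(sk'\cdot n')\Bigr|
 \lesssim N^4\sum_{m\in\Lambda^*}\bigl(1+N|m'-sn'|+|m_v|\bigr)^{-20}.
\end{equation}
Summing dyadically with \eqref{doubling}, we obtain
\[
 \sum_{|n'|\le R}|c_n|\lesssim N^4A_s(R,1/N),\qquad
 |\Theta|^2\le\sum_n|c_n|\lesssim N^8g_N(s)^2 .
\]
For $G$, the only change on the right of \eqref{coef} is that $m_v$ becomes
$m_v-sn_v=m_v+O(1)$. This proves the bound for $G$. To get \eqref{localmass},
majorize the indicator of the ball by a function with integral $O(R^{-4})$ and
spectrum in $B(0,R)$.

Now let $(n,m)\in\cL\cap c\,\mathcal K_s(N,1/N)$, with $c$ a small constant. For
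$k\in\Lambda\cap\supp w$,
\[
 sk'\cdot n'=k\cdot m-k'\cdot(m'-sn')-k_vm_v\in\Z+O(c).
\]
Hence $|c_n|\gtrsim\sum_kw(k+n)w(k)\gtrsim N^4$. By \eqref{doubling} there are
$\gtrsim N^4g_N(s)^2$ such pairs, and each $n$ occurs in $O(1)$ of them. Thus
$\int|\Theta|^4dx\gtrsim N^{12}g_N(s)^2$. Dividing by
$\sup_x|\Theta|\lesssim N^4g_N(s)$ gives \eqref{cubic}.
\end{proof}

For a measurable set of times $\cT$, write
\[
 \cF_N(\cT):=N^2\int_\cT g_N(s)\,ds .
\]

\begin{lemma}\label{flow}
Let $1\le R\le N$, and let $\cT$ lie in an interval of length $R^{-2}$. Then
\[
 \cF_N(\cT)\lesssim(N/R)^\eps R^{-2}\sup_{s\in\cT}A_s(R,1/N)^{1/2}
 \le(N/R)^\eps\sup_{s\in\cT}g_R(s).
\]
\end{lemma}

\begin{proof}
Let $\beta:=\sup_\cT A_s(R,1/N)$. Fix a nonzero Schwartz function $\eta$ on
$v^\perp$ with compact spectrum. For large $L$, let $u$ be the solution on
$v^\perp$ with data $\Theta(x+y,0)\eta(y/L)$. Since $\Theta$ is a finite sum,
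\[
 u(y,s)=\Theta(x+y,s)\eta(y/L)+O\bigl(L^{-1}(1+|y|/L)^{-10}\bigr)
 \qquad(s\in\cT),
\]
with a constant that may depend on $N$ and $\cT$ but not on $x$ or $L$. By
\eqref{localmass}, Lemma~\ref{refined} applies for large $L$ with
$\mathsf m\lesssim R^{-4}N^4\beta$. Average its conclusion over $x\in\T_\Lambda$,
divide by $L^4$, and let $L\to\infty$. As $\sum w(n)^2\lesssim N^4$, this gives
\[
 \int_\cT\int_{\T_\Lambda}|\Theta|^3\,dx\,ds
 \lesssim(N/R)^\eps R^{-2}N^6\beta^{1/2}.
\]
Now use \eqref{cubic}.
\end{proof}

\subsection{A count in the symplectic lattice}
The first bound in Lemma~\ref{flow} improves on the second except near at most
four times. To show this we use the polynomial dependence of determinants on $s$,
an idea familiar from quantitative nondivergence \cite{KM}.

\begin{lemma}\label{count}
Let $1\le\lambda\le R$, $0<\kappa<1$ and $J=[s_0,s_0+R^{-2}]$. For all $s\in J$
outside at most four intervals of length $\kappa|J|$,
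\[
 A_s\bigl(R,(\lambda R)^{-1}\bigr)\lesssim
 \kappa^{-16}\bigl(\lambda^{-3}A_{s_0}(R,1/R)+\lambda^{-2}R^3\bigr).
\]
\end{lemma}

\begin{proof}
For $u=(n,m)\in\R^{10}$ put $Pu:=n'/R$, $Qu:=R(m'-s_0n')$ and
\[
 \Phi u:=(Qu-iPu,\ m_v-in_v)\in\C^4\times\C .
\]
Then $\|u\|:=|\Phi u|$ is a Euclidean norm on $\R^{10}$, and
\begin{equation}\label{symp}
 \operatorname{Im}\langle\Phi u,\Phi\tilde u\rangle
 =m\cdot\tilde n-n\cdot\tilde m\in\Z\qquad(u,\tilde u\in\cL).
\end{equation}
Let $\mu_1\le\dots\le\mu_{10}$ be the successive minima of $\cL$ in this norm.
Choose unit vectors $u_l$ such that the $\mu_lu_l$ are independent vectors of
$\cL$. We have $\mu_1\gtrsim1/R$, because $\|u\|\ge|n|/R$ always and
$\|u\|\ge|m|$ when $n=0$. Let $r$ be the number of minima less than $1$.
Minkowski's second theorem and the standard lattice point count
(see \cite[Section 3.5]{TV}) give
\[
 \|u_1\wedge\dots\wedge u_r\|\gtrsim1,\qquad
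 \alpha:=A_{s_0}(R,1/R)\sim\prod_{l\le r}\mu_l^{-1}.
\]
Write $s=s_0+\sigma R^{-2}$ with $\sigma\in[0,1]$, and let
$H:=\cL\cap\mathcal K_s(R,(\lambda R)^{-1})$. Every $u\in H$ satisfies
\begin{equation}\label{H}
 \|u\|\lesssim1,\qquad|(Q-\sigma P)u|\le1/\lambda .
\end{equation}
If $r\le1$, then $\#H\lesssim\alpha\lesssim R\le\lambda^{-2}R^3$. Assume $r\ge2$.

For two vectors $\mu_lu_l$ with $l\le r$, the integer in \eqref{symp} has modulus
less than $1$, so it is zero. The Hermitian Gram matrix of
$\Phi u_1,\dots,\Phi u_r$ therefore equals the real Gram matrix of
$u_1,\dots,u_r$. It follows that $r\le5$, and that the $5\times r$ matrix
$(\Phi u_l)$ has an $r\times r$ minor of modulus $\gtrsim1$. Expand this minor
along its last row. We find an index $l_*\le r$ and a minor $\Pi(z)$ of order
$r-1$ of the matrix
\[
 M(z):=\bigl((Q-zP)u_l\bigr)_{l\le r,\ l\ne l_*}
\]
such that $|\Pi(i)|\gtrsim1$. The polynomial $\Pi$ has at most four roots $z_j$.
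Discard those $\sigma$ within $\kappa/2$ of some $\operatorname{Re}z_j$. For the
remaining $\sigma$,
\[
 \frac{|\Pi(\sigma)|}{|\Pi(i)|}\ge
 \prod_j\frac{|\sigma-z_j|}{|\sigma-z_j|+2}\gtrsim\kappa^4 .
\]
The entries of $M(\sigma)$ are bounded, so $|M(\sigma)c|\gtrsim\kappa^4|c|$ for
all $c\in\R^{r-1}$.

For $l\le r$, $l\ne l_*$, choose a $1/\lambda$-separated set
$S_l\subset\mu_l\Z\cap[0,1]$ with $\#S_l\gtrsim\min(\lambda,\mu_l^{-1})$.
Consider the map
\[
 H\times\prod_{l\ne l_*}S_l\to\cL,\qquad(u,c)\mapsto u+\sum_{l\ne l_*}c_lu_l .
\]
Its values have norm $O(1)$, so there are $O(\alpha)$ of them. If $(u,c)$ and
$(\tilde u,\tilde c)$ have the same image, \eqref{H} gives
$|M(\sigma)(c-\tilde c)|\le2/\lambda$, and so
$|c-\tilde c|\lesssim\kappa^{-4}/\lambda$. Each fiber thus has $O(\kappa^{-16})$
elements. Since $\min(\lambda,\mu_l^{-1})$ is largest for $l=1$,
\[
 \kappa^{16}\,\#H\lesssim
 \frac{\alpha}{\prod_{l=2}^r\min(\lambda,\mu_l^{-1})}
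 \sim\frac1{\mu_1}\prod_{l=2}^r\max\Bigl(1,\frac1{\lambda\mu_l}\Bigr).
\]
If $r\ge4$ and $\mu_4\le1/\lambda$, the middle expression is at most
$\alpha\lambda^{-3}$. Otherwise only the factors with $l=2,3$ in the last product
can exceed $1$, and the right side is $O(R(R/\lambda)^2)$.
\end{proof}

\subsection{Major arcs}
Fix $N\ge1$. A \emph{window} is an interval $I=[\nu/N,(\nu+1)/N]$ with
$\nu\in\Z$. Set
\[
 g(I):=g_{\sqrt N}(\nu/N),\qquad Z_I:=1+\bigl(\max_Ig_N\bigr)^{-1}.
\]
The maximum exists because $g_N$ takes finitely many values. By
Lemma~\ref{basic},
\begin{equation}\label{mono}
 g_R(s)\lesssim g(I)\lesssim1\quad(s\in I,\ R\ge\sqrt N),\qquad
 Z_I^{-1}\sim\max_Ig_N\lesssim g(I).
\end{equation}

\begin{lemma}\label{window}
Let $I$ be a window and $Z=Z_I$.
\begin{enumerate}
\item[(i)] $\cF_N(I)\lesssim Z^\eps g(I)$.
\item[(ii)] For every real $j\ge1$ there is a finite union of intervals
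$\fM_I\subset I$ with $|\fM_I|\lesssim jN^{-2}$ and
\[
 \cF_N(I\setminus\fM_I)\lesssim
 (Zj)^\eps\bigl(g(I)j^{-3/4}+N^{-1/2}j^{-1/4}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_*$ maximize $g_N$ on $I$. Since $|I|=1/N$, Lemma~\ref{basic}(c) gives
$g_N(s)\lesssim Z(N^2|s-s_*|)^{-2}$ on $I$. With
$J_0:=\{s\in I:|s-s_*|\le Z^2jN^{-2}\}$, it follows that
\begin{equation}\label{tail}
 \cF_N(I\setminus J_0)\lesssim(Zj)^{-1}\lesssim g(I)/j .
\end{equation}
For (i), take $j=1$ and apply Lemma~\ref{flow} to $J_0$ with $R=|J_0|^{-1/2}$.
Here $\sqrt N\le R\le N$ and $N/R\lesssim Z$, so \eqref{mono} gives the claim.

For (ii), put $\kappa:=(2Z^2j)^{-\delta}$. Consider an interval $J\subset J_0$ of
length $\lambda^2N^{-2}$ with $\lambda^2>j$, and put $R:=N/\lambda$. Then
$|J|=R^{-2}$ and $\lambda\le\sqrt N\le R$. Let $J^\circ$ be what is left of $J$
after removing the intervals of Lemma~\ref{count}. By Lemmas~\ref{flow} and
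\ref{count} and \eqref{mono},
\[
 \cF_N(J^\circ)\lesssim
 \lambda^\delta\kappa^{-8}\bigl(g(I)\lambda^{-3/2}+R^{-1/2}\lambda^{-1}\bigr)
 \le\kappa^{-9}\bigl(g(I)j^{-3/4}+N^{-1/2}j^{-1/4}\bigr).
\]
Start with $J_0$ and repeat this step on each removed subinterval. Stop at an
interval once its length is at most $jN^{-2}$, and let $\fM_I$ be the union of
the intervals at which we stop. Each generation multiplies lengths by at most
$\kappa$, and $|J_0|\le2Z^2jN^{-2}$. So there are at most $1+1/\delta$
generations and $O_\delta(1)$ intervals in all. Add the bounds for the sets
$J^\circ$ to \eqref{tail} and take $\delta=\eps/9$.
\end{proof}

\begin{prop}\label{arcs}
Let $2\le Y\le N^{6/11}$. There is a measurable set $\fM\subset\R$ such that
\[
 |\fM|\lesssim Y^{4/3+\eps}N^{-2},\qquad
 \cF_N(I\setminus\fM)\lesssim Y^{-1+\eps}
\]
for every window $I$ meeting $[-2,2]$.
\end{prop}

\begin{proof}
We consider only windows meeting $[-2,2]$, and call $I$ \emph{heavy} if
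$g(I)>1/Y$. We first show that
\begin{equation}\label{heavy}
 \sum_{I\text{ heavy}}g(I)\lesssim Y^\eps .
\end{equation}
Let $M:=\sqrt N$, and let $\cT\subset[-3,3]$ be the union of the heavy windows.
By Lemma~\ref{basic}(a), the sum is comparable to $\cF_M(\cT)$. Let $C$ be a
large constant. If $M\le CY$, then \eqref{heavy} follows from Lemma~\ref{flow}
with $R=1$.

Otherwise set $R_1:=(CY)^{1/2}$ and $R_2:=M/R_1\ge R_1$. Cover $[-3,3]$ by
consecutive intervals $J$ of length $R_1^{-2}$. Two points of $\cT\cap J$ at
distance $\tau>0$ satisfy $Y^{-1}\lesssim\tau+(M^2\tau)^{-1}$, by
Lemma~\ref{basic}(c). Since $\tau\le(CY)^{-1}$ and $C$ is large, this forces
$\tau\le R_2^{-2}$. Lemmas~\ref{flow} and \ref{basic} now give
\[
 \cF_M(\cT\cap J)\lesssim R_1^\eps\sup_Jg_{R_2}
 \lesssim R_1^\eps\sup_Jg_{R_1}\lesssim R_1^\eps\cF_{R_1}(J).
\]
By Lemma~\ref{flow} with $R=1$, we have $\sum_J\cF_{R_1}(J)\lesssim R_1^\eps$.
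This proves \eqref{heavy}.

We now treat three kinds of windows.

If $Z=Z_I\ge Y^{16}$, use Lemma~\ref{window}(ii) with $j=Z^{1/2}$ and
$\eps=1/24$. Since $\cF_N(\fM_I)\lesssim j/Z$, we get
$\cF_N(I)\lesssim Z^{-1/16}\le Y^{-1}$.

If $Z_I<Y^{16}$ and $I$ is not heavy, Lemma~\ref{window}(i) gives
$\cF_N(I)\lesssim Y^{-1+\eps}$.

If $Z_I<Y^{16}$ and $I$ is heavy, use Lemma~\ref{window}(ii) with
$j=g(I)Y^{4/3}\ge Y^{1/3}$. Then $g(I)j^{-3/4}\lesssim Y^{-1}$ and
$N^{-1/2}j^{-1/4}\le Y^{-11/12}Y^{-1/12}$. Hence
$\cF_N(I\setminus\fM_I)\lesssim Y^{-1+\eps}$.

Let $\fM$ be the union of the sets $\fM_I$ over windows of the third kind. The
bound on $|\fM|$ follows from \eqref{heavy}.
\end{proof}

\section{Proof of the high-frequency estimate}\label{sec:high}

We prove Proposition~\ref{high} by the level-set form of the Stein--Tomas
argument, as in \cite{B,W}. We may assume that $N$ is large and $\|a\|=1$. Pick
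$k_0\in\supp a$, and for $n\in\Lambda$ put
$\omega_n:=k_0\cdot n+|n|^2/2$. The function
\[
 u(x,t):=\sum_{n\in\Lambda}a(k_0+n)e(x\cdot n+t\omega_n)
\]
has the same modulus as $U_a$. If $a(k_0+n)\ne0$, then $w(n)=1$ and
$|\omega_n|\le N$. Choose $\chi\in C_c^\infty(-1,1)$ with $\widehat\chi\ge0$ on
$\R$ and $\widehat\chi\ge1$ on $[-1,1]$. Define
\begin{equation}\label{kernel}
 K(x,t):=N\int\chi(N(t-s))G(x+sk_0,s)\,ds
 =\sum_nw(n)\widehat\chi(\omega_n/N)e(x\cdot n+t\omega_n).
\end{equation}

Given $2\le Y\le N^{6/11}$, take $\fM$ from Proposition~\ref{arcs}. Write
$K=K_1+K_2$, where the integral is restricted to $\fM$ in $K_1$ and to its
complement in $K_2$. The Fourier transform of $K_1$ on $\Lambda\times\R$ is
\[
 \widehat{K_1}(n,\omega)=w(n)\widehat\chi(\omega/N)
 \int_\fM e(s(\omega_n-\omega))\,ds=O(Y^{4/3+\eps}N^{-2}).
\]
For $|t|\le1$, the integral in \eqref{kernel} involves $O(1)$ windows. So
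Lemma~\ref{theta} and Proposition~\ref{arcs} give
\[
 |K_2(x,t)|\lesssim N^3Y^{-1+\eps},\qquad|K_1(x,t)|\lesssim N^5|\fM| .
\]
Taking $Y=2$ shows that $\#\supp a\le K(0,0)\lesssim N^3$. Hence
$\|u\|_\infty^2\lesssim N^3$.

Let $X\ge2$, let $E\subset\T_\Lambda\times[0,1]$ be the set where $|u|^2>N^3/X$,
and put $f:=\mathbf 1_Eu/|u|$. By Cauchy--Schwarz,
\[
 \frac{N^3}X|E|^2\le|\langle u,f\rangle|^2
 \le\sum_nw(n)\widehat\chi(\omega_n/N)|\widehat f(n,\omega_n)|^2
 =\langle K*f,f\rangle .
\]
The bounds on $\widehat{K_1}$ and $K_2$ therefore give
\[
 \frac{N^3}X|E|^2\lesssim Y^{4/3+\eps}N^{-2}|E|+N^3Y^{-1+\eps}|E|^2 .
\]
Fix a small $\eps$ and set $Y:=CX^{1+2\eps}$, with $C$ a large constant. If
$Y\le N^{6/11}$, the last term can be absorbed, and
\[
 |E|\lesssim N^{-5}X^{7/3+O(\eps)}.
\]
If $Y>N^{6/11}$, we use instead Lemma~\ref{dec}(i) with $W=v^\perp$. It gives
\[
 |E|\lesssim N^\eps(N^3/X)^{-3/2}=N^{-5}N^{1/2+\eps}X^{3/2}
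 \lesssim N^{-5}X^{29/12+O(\eps)}.
\]
Thus \eqref{level} holds for every $\gamma>29/12$, and
Proposition~\ref{high} follows. \qed

\section{Proof of the low-frequency estimate}\label{sec:low}

We prove Proposition~\ref{low}. Let $\|b\|=1$. A ball of radius $\rho\gtrsim1$
contains $O(\rho^3)$ points of $\supp b$. In particular
$\|U_b\|_\infty^2\lesssim N^3$. Fix $0<\eps<1/10$. We shall verify \eqref{level}
with $\gamma=5/3+2\eps$.

Let $X$ be a large power of $2$ and put $i_0:=\lceil2/\eps\rceil$. If
$N\le X^{4i_0}$, the required bound follows from Lemma~\ref{dec}(ii) and
Chebyshev's inequality. So assume $N>X^{4i_0}$.

Identify $v^\perp$ with $\R^4$, and let $F$ be the restriction of $U_b$ to
$v^\perp\times\R$. We claim that if $\cZ\subset[0,1)^4\times[0,1)$ is
$1/N$-separated and $|F|^2>N^3/X$ on $\cZ$, then
\begin{equation}\label{points}
 \#\cZ\lesssim X^{5/3+2\eps}.
\end{equation}
Taking $\cZ$ maximal, we see that the level set of $F$ in this unit cube has
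measure $O(N^{-5}X^{5/3+2\eps})$. The same bound applies to
$U_b(x+\cdot\,,\cdot)$ for each $x$, and averaging over $x\in\T_\Lambda$ gives
\eqref{level}.

It suffices to prove \eqref{points} when $\#\cZ\le X^2$. Indeed, since $X$ is
large, that case rules out subsets with exactly $X^2$ elements.

\medskip\noindent\textbf{Step 1: Choice of a scale.}
For $0\le i\le i_0$, an \emph{$i$-cell} is the product of a dyadic cube of side
$X^{-2i}$ in $\R^4$ and a window, both taken half-open. For $z\in\cZ$, let
$\nu_i(z)$ be the number of points of $\cZ$ in the $i$-cell of $z$. These numbers
are nonincreasing in $i$ and lie in $[1,X^2]$. So
$\nu_{i-1}(z)\le X^\eps\nu_i(z)$ for some $1\le i\le i_0$. One value of $i$ works
on a subset $\cZ_1$ with $\#\cZ_1\ge\#\cZ/i_0$. Fix this $i$ and put
$R:=X^{2i}$, so that $X^2\le R\le\sqrt N$.

From now on $\cQ$ ranges over the $i$-cells that meet $\cZ_1$, and
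$z_\cQ=(y_\cQ,t_\cQ)$ is the center of $\cQ$. There are at most $X^2$ such cells,
and
\begin{equation}\label{sparse}
 \text{each $(i-1)$-cell contains at most $X^\eps$ of the cells $\cQ$.}
\end{equation}

\medskip\noindent\textbf{Step 2: Removal of exceptional directions.}
Partition $\R^4$ into cubes $\tau$ of side $R$. Let $b_\tau$ be the part of $b$
with $l'\in\tau$, and $F_\tau$ the corresponding part of $F$. For each nonzero
$b_\tau$, pick $l_\tau\in\supp b_\tau$ and put
$\theta_\tau:=l_\tau'/|l_\tau'|$. Define
\begin{gather*}
 \mathcal B_\tau:=\{(x,t)\in\R^5\times\R:|x_v|\le1,\ |x\cdot\theta_\tau|\le1,\
 \dist(x',\R\theta_\tau)\le R^{-1},\ |t|\le R^{-2}\},\\
 z^\tau_{\cQ,m}:=(y_\cQ+t_\cQ l_\tau+m,\ t_\cQ)\qquad(m\in\Lambda^*).
\end{gather*}
Call $(\cQ,\tilde\cQ,m)$ a \emph{collision} for $\tau$ if
$z^\tau_{\cQ,m}-z^\tau_{\tilde\cQ,0}\in\mathcal B_\tau$. Put
$\zeta:=y_\cQ-y_{\tilde\cQ}+m'$ and $T:=N|t_\cQ-t_{\tilde\cQ}|$; these do not
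depend on $\tau$. A collision implies
\begin{equation}\label{coll}
 |m_v|\le2,\qquad T\le N/R^2,\qquad\bigl||\zeta|-T\bigr|\lesssim1,\qquad
 \dist(\zeta,\R\theta_\tau)\le1/R .
\end{equation}
Call $\tau$ \emph{bad} if it has a collision with $|\zeta|>X^2/R$, and
\emph{good} otherwise.

We count the points of $\supp b$ in bad cubes. Fix $\cQ,\tilde\cQ,m$ with
$|\zeta|>X^2/R$. By \eqref{coll}, any $\tau$ with this collision has
$\theta_\tau$ within $O(1/(R|\zeta|))$ of $\pm\zeta/|\zeta|$. Also
$N/(R|\zeta|)\gtrsim R$. So the supports of all these $b_\tau$ lie in two balls
of radius $O(N/(R|\zeta|))$, and they contain $O(N^3(R|\zeta|)^{-3})$ points.

For a fixed pair of cells, \eqref{coll} leaves $O((1+T)^3)$ choices of $m$. If
$T$ exceeds a large constant, then $|\zeta|\sim T$, and the sum over $m$ is
$O(N^3R^{-3})$. If not, the sum is $O(N^3X^{-6})$, because $R|\zeta|>X^2$. Since
$R\ge X^2$ and there are at most $X^4$ pairs of cells, the bad cubes carry
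$O(N^3X^{-2})$ points of $\supp b$.

By Cauchy--Schwarz their contribution to $|F|$ is $O(N^{3/2}/X)$. Since $X$ is
large, the function $F^*:=\sum_{\tau\text{ good}}F_\tau$ satisfies
\begin{equation}\label{stilllarge}
 |F^*|^2\ge N^3/(4X)\quad\text{on }\cZ .
\end{equation}

\medskip\noindent\textbf{Step 3: Sampling a good piece.}
We show that for good $\tau$ and every $z\in\R^4\times\R$,
\begin{equation}\label{sample}
 \sum_\cQ|F_\tau(z_\cQ+z)|^{10/3}\lesssim X^{2\eps}R^5\|b_\tau\|^{10/3}.
\end{equation}
After changing the phases of the coefficients, we may take $z=0$.

Every collision for $\tau$ has $|\zeta|\le X^2/R\le1$. Hence $T\lesssim1$ and
$|m|\lesssim1$. Given $\cQ$ and $m$, the cell $\tilde\cQ$ then lies in one of
$O(1)$ many $(i-1)$-cells, since these have spatial side $X^2/R$. By
\eqref{sparse}, each translate of $\frac12\mathcal B_\tau$ contains $O(X^\eps)$
of the points $z^\tau_{\cQ,m}$, counted with multiplicity.

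Let $V:=U_{b_\tau(\cdot+l_\tau)}$. It is $\Lambda^*$-periodic in $x$, and
$|F_\tau(z_\cQ)|=|V(z^\tau_{\cQ,0})|$. Its frequencies $n=l-l_\tau$ satisfy
$|n|\lesssim R$, $|n_v|\le2$ and
\[
 |n\cdot\theta_\tau|=
 \frac{\bigl||l'|^2-|l_\tau'|^2-|n'|^2\bigr|}{2|l_\tau'|}
 \lesssim\frac{N+R^2}N\lesssim1 .
\]
So the space-time spectrum of $V$ lies in a bounded dilate of the polar body of
$\mathcal B_\tau$. Since $|\mathcal B_\tau|\sim R^{-5}$, a reproducing kernel and
H\"older's inequality give $|V|^{10/3}\lesssim|V|^{10/3}*\Psi$ on $\R^6$. Here
$\Psi:=R^5(1+\|\cdot\|_\tau)^{-20}$, and $\|\cdot\|_\tau$ is the norm with unit
ball $\mathcal B_\tau$. The previous paragraph shows that
\[
 \sum_{\cQ,m}\Psi\bigl(z^\tau_{\cQ,m}-(x,t)\bigr)
 \lesssim X^\eps R^5(1+|t|)^{-2}.
\]
By periodicity,
\[
 \sum_\cQ|V(z^\tau_{\cQ,0})|^{10/3}\lesssim
 X^\eps R^5\int_\R\int_{\T_\Lambda}\frac{|V(x,t)|^{10/3}}{(1+|t|)^2}\,dx\,dt .
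\]
Apply Lemma~\ref{dec}(i) with $W=\{v,\theta_\tau\}^\perp$ on each unit time
interval. Since $R\le X^{2i_0}$, its loss can be taken to be $O(X^\eps)$. This
proves \eqref{sample}.

\medskip\noindent\textbf{Step 4: The estimate on one cell.}
Take a Schwartz function $\eta$ on $\R^4\times\R$ with $|\eta|\ge1$ on $[-1,1]^5$
and with spectrum in the unit ball. Put
\[
 H(y,t):=\eta\bigl(R(y-y_\cQ),N(t-t_\cQ)\bigr)F^*(y,t).
\]
The spatial spectrum of $H$ lies in $\{||\xi|-N|\le2R\}$. Its temporal spectrum
lies in an interval of length $O(N)$.

The Stein--Tomas theorem says that the extension operator maps $L^2(S^3)$ to
$L^{10/3}(\R^4)$. Scaling and Cauchy--Schwarz in the radial variable give
$\|H(\cdot,t)\|_{L^{10/3}}\lesssim N^{3/10}R^{1/2}\|H(\cdot,t)\|_{L^2}$.
Bernstein's inequality in $t$ gives
$\|H\|_{L^{10/3}_tL^2_y}\lesssim N^{1/5}\|H\|_{L^2}$. So, as in the Euclidean
shell estimates of \cite{DWWZ,W}, we have
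$\|H\|_{L^{10/3}}\lesssim(NR)^{1/2}\|H\|_{L^2}$.

The points of $\cZ$ are $1/N$-separated, and the spectrum of $H$ has diameter
$O(N)$. The Plancherel--P\'olya inequality therefore gives
\[
 \sum_{z\in\cZ\cap\cQ}|F^*(z)|^{10/3}\lesssim N^5\|H\|_{L^{10/3}}^{10/3}
 \lesssim N^5\bigl(NR\|H\|_{L^2}^2\bigr)^{5/3}.
\]
The contributions of different $\tau$ to $H$ have boundedly overlapping spatial
spectra. Let $d\mu:=R^4N|\eta(Ry,Nt)|^2dy\,dt$, a measure of mass $O(1)$ that
does not depend on $\cQ$. Then
\begin{equation}\label{onecell}
 \sum_{z\in\cZ\cap\cQ}|F^*(z)|^{10/3}\lesssim\Bigl(\frac NR\Bigr)^5
 \Bigl(\sum_{\tau\text{ good}}\int|F_\tau(z_\cQ+z)|^2\,d\mu(z)\Bigr)^{5/3}.
\end{equation}

\medskip\noindent\textbf{Step 5: Summation over the cells.}
Sum \eqref{onecell} over $\cQ$, and apply Minkowski's inequality in $\ell^{5/3}$.
By \eqref{stilllarge} and \eqref{sample},
\[
 \#\cZ_1\,\Bigl(\frac{N^3}X\Bigr)^{5/3}\lesssim
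 \Bigl(\frac NR\Bigr)^5X^{2\eps}R^5\Bigl(\sum_\tau\|b_\tau\|^2\Bigr)^{5/3}
 =N^5X^{2\eps}.
\]
This proves \eqref{points}. The proofs of Proposition~\ref{low} and
Theorem~\ref{main} are complete. \qed

\section{Sharpness on every flat torus}\label{sec:sharp}

The two examples below adapt those of \cite[Section 7]{W} to a general lattice.

\begin{prop}
Let $d\ge5$, and let $C_0$ be large enough in terms of $\Lambda$. Then
$C(N_1,N_2)^2\gtrsim N_2^{d-4}+N_2^{d-2}/N_1$ for all $N_1\ge N_2\ge1$.
\end{prop}

\begin{proof}
Both shells contain lattice points, so single frequencies give
$C(N_1,N_2)\ge1$. We may thus assume that $N_2$ is large. We take
$\widehat{\phi_j}=\mathbf 1_{S_j}$ for finite sets $S_j\subset\Lambda$. If
$|e^{it\Delta}\phi_j|\ge\frac12\#S_j$ on a set $\Omega$ for $j=1,2$, then
\begin{equation}\label{lower}
 C(N_1,N_2)^2\gtrsim\#S_1\,\#S_2\,|\Omega| .
\end{equation}
Below, $c$ is a small constant. The lattice point counts follow from volume
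comparison, since $C_0$ is large.

\medskip\noindent\textbf{First example: $N_1\le N_2^2$.}
Let $v$ be any unit vector and $h:=N_2^2/N_1\in[1,N_2]$. Take
\begin{align*}
 S_1&:=\{k\in\Lambda:||k|-N_1|\le C_0,\ |k'|\le N_2/2,\ k_v>0\},\\
 S_2&:=\{k\in\Lambda:||k|-N_2|\le C_0,\ |k_v|\le C_0h\}.
\end{align*}
Then $\#S_1\gtrsim N_2^{d-1}$ and $\#S_2\gtrsim N_2^{d-2}h$. On each set, $k'$,
$k_v$ and $|k|^2$ vary by $O(N_2)$, $O(h)$ and $O(N_1)$ respectively. So we may
take $\Omega=\{|x'|\le c/N_2,\ |x_v|\le c/h,\ 0\le t\le c/N_1\}$. The right side
of \eqref{lower} is then $\gtrsim N_2^{d-2}/N_1$.

\medskip\noindent\textbf{Second example: $N_1\ge N_2^2$.}
Let $v$ be normal to $d-1$ vectors of a basis of $\Lambda$. Each nonempty set
$\{k\in\Lambda:k_v=h\}$ is a translate of one lattice of rank $d-1$. Choose such
a level $h_1=N_1+O_\Lambda(1)$, put $h_2:=0$, and take
\[
 S_j:=\{k\in\Lambda:k_v=h_j,\ ||k'|-N_2|\le C_0\}.
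\]
On $S_1$ we have $0\le|k|-h_1\le(N_2+C_0)^2/(2h_1)\le1$, so both shell conditions
hold. Also $\#S_j\gtrsim N_2^{d-2}$, and $|k|^2$ varies by $O(N_2)$ on $S_j$. So
we may take $\Omega=\{|x'|\le c/N_2,\ |x_v|\le c,\ 0\le t\le c/N_2\}$. The right
side of \eqref{lower} is then $\gtrsim N_2^{d-4}$.
\end{proof}

\section{Applications}\label{sec:app}

The following bounds were obtained in \cite[Section 8]{W} for $\Lambda=\Z^d$ and
$d\ge6$, with an extra factor $N_2^\eps$.

\begin{coro}
Let $d\ge5$, let $\Lambda\subset\R^d$ be any lattice of full rank, and let
$N_1\ge N_2\ge1$.
\begin{enumerate}
\item[(i)] If $-\Delta\phi_j=4\pi^2N_j^2\phi_j$ on $\T_\Lambda$, then
\[
 \|\phi_1\phi_2\|_{L^2}^2\lesssim
 \Bigl(N_2^{d-4}+\frac{N_2^{d-2}}{N_1}\Bigr)
 \|\phi_1\|_{L^2}^2\|\phi_2\|_{L^2}^2 .
\]
\item[(ii)] If $S_j\subset\{k\in\Lambda:|k|=N_j\}$, then
\[
 \#\{(k,\tilde k,l,\tilde l)\in S_1^2\times S_2^2:k+l=\tilde k+\tilde l\}
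 \lesssim\Bigl(N_2^{d-4}+\frac{N_2^{d-2}}{N_1}\Bigr)\#S_1\,\#S_2 .
\]
\end{enumerate}
\end{coro}

\begin{proof}
For eigenfunctions $|e^{it\Delta}\phi_j|=|\phi_j|$, so (i) is a case of
Theorem~\ref{main}. Taking $\widehat{\phi_j}=\mathbf 1_{S_j}$ gives (ii).
\end{proof}

\appendix
\section{The decoupling inputs}\label{sec:dec}

\subsection{Proof of Lemma \ref{dec}}
We use \cite[Theorems 1.1 and 1.2]{BD}. Let $S$ be a truncated paraboloid in
$\R^{m+1}$ or a truncated cone in $\R^{m+2}$, and let $p=2(m+2)/m$. If $f$ has
spectrum in the $O(\varrho^2)$-neighborhood of $S$, where $0<\varrho\le1$, then
\begin{equation}\label{BDeq}
 \|f\|_{L^p}\lesssim\varrho^{-\eps}
 \Bigl(\sum_\theta\|f_\theta\|_{L^p}^2\Bigr)^{1/2}.
\end{equation}
The pieces $\theta$ lie over cubes of side $\varrho$ for the paraboloid, and over
sectors of aperture $\varrho$ for the cone. We pass to exponential sums as in
\cite[Theorem 2.2]{BD}. Below, $\eta$ is a Schwartz function with compact
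spectrum and with $|\eta|\ge1$ on the unit cube.

For (i), translate so that $0\in\supp a$. Fix $x$, and consider
$f(y,t):=U_a(x+y,t)\eta(y/R,t)$ on $W\times\R$. If $k_W$ denotes the projection
of $k\in\supp a$ to $W$, then $|k|^2=|k_W|^2+O(1)$. Divide spatial frequencies by
$R$ and temporal frequencies by $R^2$. Then the spectrum of $f$ lies within
$O(R^{-2})$ of a paraboloid. With $\varrho=1/R$, each $\theta$ involves $O(1)$
frequencies $k$, and each $k$ involves $O(1)$ pieces $\theta$. So \eqref{BDeq}
gives $\|f\|_{L^p}\lesssim R^{m/p+\eps}\|a\|$. Average the $p$-th power over
$x\in\T_\Lambda$.

Part (ii) is a variant of the shell estimate of \cite{KNS}. We may assume that
$N$ is large. On $\supp b$ we have
\[
 |l|^2/2=N|l'|-N^2/2+O(1).
\]
Consider $f(y,t):=e(tN^2/2)U_b(x+y,t)\eta(y/N,t)$ on $v^\perp\times\R$. After the
same rescaling with $R=N$, its spectrum lies within $O(N^{-2})$ of the cone
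$\{(\xi,|\xi|):\frac12\le|\xi|\le2\}\subset\R^5$. Each sector of aperture $1/N$
involves $O(1)$ frequencies. Apply \eqref{BDeq} with $m=3$ and average as before.
\qed

\subsection{Proof of Lemma \ref{refined}}
The statement is invariant under $u\mapsto\rho^2u(\rho y,\rho^2t)$ and under time
translation. So we may assume that $u_0$ has spectrum in the unit ball, that
$\emptyset\ne\cT\subset[0,\lambda^2]$, and that the balls in the hypothesis have
radius $\lambda$, where $2\le\lambda\sim N/R$.

Fix a Schwartz function $\varphi$ with compact spectrum such that the functions
\[
 \varphi_T(y):=\lambda^{-2}e(\theta\cdot y)\varphi((y-z)/\lambda),\qquad
 T=(\theta,z)\in\lambda^{-1}\Z^4\times\tfrac\lambda2\Z^4,
\]
form a Parseval frame. Their evolutions $\varphi_T(\cdot,t)$ form a Parseval
frame for each $t$. We have $u=\sum c_T\varphi_T$, where
$c_T=\langle u(\cdot,t),\varphi_T(\cdot,t)\rangle$ for every $t$, and
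$\sum|c_T|^2=\|u_0\|_2^2$. Only $|\theta|\lesssim1$ occur. For
$0\le t\le\lambda^2$ and every $A$,
\begin{equation}\label{decay}
 |\varphi_T(y,t)|\lesssim_A\lambda^{-2}(1+|y-z+t\theta|/\lambda)^{-A}.
\end{equation}
We identify $T$ with the tube
$\{|y-z+t\theta|\le\lambda^{1+\delta},\ 0\le t\le\lambda^2\}$, where $\delta$ is
small in terms of $\eps$.

We use the refined decoupling theorem \cite[Theorem 4.2]{GIOW}, in the equivalent
form \cite[Theorem 1.1(a)]{DORZ}, with $p=3$ in $\R^5$. Our wave packets have
$L^3$ norm $O(1)$, so it reads as follows. Let $\mathbb W$ be a family of tubes
meeting a cube $B$ of side $\lambda^2$. Let $\Omega$ be a union of
$\lambda$-cubes in $B$, each meeting at most $M$ tubes of $\mathbb W$. Then
\begin{equation}\label{RD}
 \int_\Omega\Bigl|\sum_{T\in\mathbb W}c_T\varphi_T\Bigr|^3
 \lesssim\lambda^\eps M^{1/2}\sum_{T\in\mathbb W}|c_T|^3 .
\end{equation}

Computing $c_T$ at a time in $\cT$ and using \eqref{decay}, we get
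$|c_T|\lesssim\mathsf m^{1/2}$. Next, let $q$ be a $\lambda$-cube containing a
point $(y,t)$ with $t\in\cT$. It meets $O(\lambda^{4+4\delta})$ tubes.
Restricting $u(\cdot,t)$ to $B(y,C\lambda^{1+\delta})$ changes each of their
coefficients by $O(\lambda^{-100}\mathsf m^{1/2})$. The frame identity for the
restricted function therefore gives
\begin{equation}\label{bessel}
 \sum_{T\cap q\ne\emptyset}|c_T|^2\lesssim\lambda^{4\delta}\mathsf m .
\end{equation}

Tile $\R^4\times[0,\lambda^2]$ by cubes $B$ of side $\lambda^2$. Each $B$ meets
$O(\lambda^8)$ tubes, and each tube meets $O(1)$ cubes $B$. On $B$, discard the
tubes that miss $B$. Discard also those whose coefficient is less than
$\lambda^{-100}$ times the largest coefficient of a tube meeting $B$. By
\eqref{decay}, the discarded terms contribute
$O(\sum|c_T|^3)=O(\mathsf m^{1/2}\|u_0\|_2^2)$ to the cubic integral, after
summation over $B$.

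Sort the remaining tubes into $O(\log\lambda)$ families $\mathbb W$, on each of
which $|c_T|$ is comparable to some number $\gamma$. Let $\Omega$ be the union of
the $\lambda$-cubes in $B$ that meet $\R^4\times\cT$. By \eqref{bessel}, we may
take $M\lesssim\lambda^{4\delta}\mathsf m\gamma^{-2}$. The right side of
\eqref{RD} is then
$O(\lambda^{\eps+2\delta}\mathsf m^{1/2}\sum_{T\in\mathbb W}|c_T|^2)$. Summing
over the families and over $B$, and renaming $\eps$, proves the lemma. \qed

\end{document}
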